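\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Nonexistence results for CMC surfaces of infinite topology in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected, properly embedded surface of constant mean curvature $H\geq 1$ in a hyperbolic 3-manifold of finite volume is shown to have finite area, and to be compact whenever its genus in the ball of radius $R$ is $O(e^R)$. The same holds for every $H>0$ if the surface separates.
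\end{abstract}

\section{Introduction.}

Let $N$ be a complete hyperbolic 3-manifold of finite volume. Proper minimal surfaces in $N$ were studied by Collin, Hauswirth, Mazet and Rosenberg~\cite{chmr,chr2}. Meeks and Ramos~\cite{mr1} treated constant mean curvature $H\in[0,1)$, where they showed that every properly immersed surface has finite area. For $H\geq1$, they proved in~\cite{mr2} that a properly embedded surface of finite topology is compact, and they asked whether there are examples of infinite topology.

We rule out all such examples whose genus does not grow too fast. Let $B_R\subset N$ be the ball of radius $R$ about a fixed point. For a properly embedded surface $\Sigma\subset N$, let $g(R)$ be the sum of the genera of the components of $\Sigma\cap B_R$, a nonorientable component being counted with the genus of its oriented double cover.

\begin{theorem}\label{main}
Let $N$ be a complete hyperbolic 3-manifold of finite volume and let $\Sigma\subset N$ be a connected, properly embedded surface with constant mean curvature $H\geq1$. Then $\Sigma$ separates $N$ and has finite area. If $g(R)=O(e^R)$, and in particular if $\Sigma$ has finite genus, then $\Sigma$ is compact.
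\end{theorem}

No assumption is made on the ends of $\Sigma$. The main theorem of~\cite{mr2} follows by applying Theorem~\ref{main} to each component. The rate $e^R$ has a geometric meaning. Up to depth $R$, a cusp is a stack of about $e^R$ blocks, each of diameter comparable to its injectivity radius, and the hypothesis allows a bounded number of handles per block on average.

The inequality $H\geq1$ is used only to prove separation. Everything else holds for all positive $H$.

\begin{theorem}\label{sep}
Let $N$ be as above and let $\Sigma\subset N$ be a connected, properly embedded, separating surface with constant mean curvature $H>0$. Then $\Area(\Sigma\setminus B_R)=O(e^{-R})$. Moreover, $\Sigma$ is compact if either
\begin{enumerate}
\item $g(R)=O(e^R)$, or
\item its second fundamental form satisfies $\sup_{\Sigma\cap B_R}\Vert A_\Sigma\Vert=O(e^R)$.
\end{enumerate}
\end{theorem}

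Embeddedness cannot be dropped, even for the area statement, because of the properly immersed annuli of infinite area in~\cite[Proposition~4.8]{mr1}. Connectedness excludes a divergent union of cusp tori, which have $H=1$. When $0<H<1$, the separation hypothesis in Theorem~\ref{sep} is needed in view of the noncompact embedded examples of Adams, Meeks and Ramos~\cite{amr}. For closed embedded surfaces with $H\geq1$, separation and area bounds in terms of the genus are treated by Jiang~\cite{jiang}.

The argument of~\cite{mr2}, which also applies to a single annular end, rests on the asymptotics of such ends found in~\cite{chr1,kkms}. We work instead with the flux of $\Sigma$ through the tori of a cusp. The main point is an upper bound for this flux near a union of vertical annuli, Lemma~\ref{key}, which holds for any multiplicity and any topology. Its proof uses a two-point functional modelled on one introduced by Bony~\cite{bony} in kinetic theory, and a choice of slices suggested by the concentration-cancellation argument of DiPerna and Majda~\cite{dm}. The vertical tilt integral in which the bound is expressed also plays a central role in Bi's work~\cite{bi} on minimal surfaces of density two.

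We do not settle the question of Meeks and Ramos completely. A connected noncompact example, if one exists, must have finite area and satisfy $\limsup_{R\to\infty}e^{-R}g(R)=\infty$.

\section{Proof of Theorems~\ref{main} and~\ref{sep}.}

The first lemma reduces Theorem~\ref{main} to Theorem~\ref{sep}.

\begin{lemma}\label{separates}
A connected, properly embedded surface $\Sigma\subset N$ with constant mean curvature $H\geq1$ separates $N$.
\end{lemma}

\begin{proof}
The surface is two-sided because $H\neq0$. Suppose that it does not separate, and let $\wh N$ be the infinite cyclic cover of $N$ dual to $\Sigma$, with deck group generated by $\tau$. A lift $\wh\Sigma$ of $\Sigma$ separates $\wh N$. Let $W$ be its mean convex side; every compact subset of $\wh N$ has a translate in $W$.

Let $d$ be the distance to $\wh\Sigma$ in $W$. Along a minimizing normal geodesic, $u=\Delta d$ satisfies $u(0)=-2H\leq-2$ and $u'\leq 2-u^2/2$, so $u\leq-2$. As usual, the inequality $\Delta d\leq-2$ persists across the cut locus in the sense of distributions. Hence
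\begin{equation}\label{cheeger}
2\int\varphi\leq\int|\nabla\varphi|
\end{equation}
for every Lipschitz function $\varphi\geq0$ with compact support in $W$, and therefore for every such function on $\wh N$.

Since $N$ has finite volume, there is a compactly supported function $\eta\geq0$ on $N$ with $\int_N|\nabla\eta|<\int_N\eta$. Take a smooth $f\colon\wh N\to\R$ with $f\circ\tau=f+1$. For a positive integer $k$, inequality~\eqref{cheeger} applied to $\varphi=\eta\,(k-|f|)^+$ gives
\[
2k^2\int_N\eta\leq k^2\int_N|\nabla\eta|+(2k+1)\int_N\eta|\nabla f|,
\]
which is false for large $k$.
\end{proof}

An orientable cusp is a product $\T\times(1,\infty)$ with metric $z^{-2}(g_\T+dz^2)$, where $(\T,g_\T)$ is a flat torus. We write $|\T|$ for the area of $\T$ and $\lambda_0$ for the length of its shortest closed geodesic. \emph{From now on, lengths, areas, gradients, normals and the second fundamental form $A$ in a cusp refer to the flat metric $g_\T+dz^2$, unless they are called hyperbolic.} For a surface $\Sigma$ in the cusp and a set $J$ of heights, put
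\[
\Sigma_J=\Sigma\cap\{z\in J\},\qquad \kappa(J)=\int_{\Sigma_J}|A|^2 .
\]
Theorem~\ref{sep} is a consequence of the following statement, proved in Section~\ref{seccusp}.

\begin{lemma}\label{cusp}
Let $\Sigma\subset\T\times(1,\infty)$ be a properly embedded surface with constant hyperbolic mean curvature $H>0$ which contains no horizontal torus. Assume that $\Sigma$ is the boundary of a smooth open set $\Omega$, into which its hyperbolic mean curvature vector points. Then:
\begin{enumerate}
\item $\Area(\Sigma_{[Z,2Z]})=O(Z)$ as $Z\to\infty$.
\item If $\Sigma$ meets every sufficiently high horizontal torus, then
\[
\limsup_{Z\to\infty}\ \kappa([Z,2Z])/Z=\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sep}]
We may suppose that $\Sigma$ is noncompact. Let $\Omega$ be its mean convex side. If $N$ is nonorientable, replace $N$, $\Sigma$ and $\Omega$ by their preimages in the oriented double cover; this at most doubles $g(R)$. Now $\Sigma$ has at most two components, and they are noncompact. So Lemma~\ref{cusp} applies in every cusp, and the hypothesis of its second item holds in at least one. A point of height $z$ is at hyperbolic distance $\log z+O(1)$ from the base point. By the first item, $\Sigma_{[Z,2Z]}$ has hyperbolic area $O(1/Z)$, and the area estimate follows by summation.

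It remains to show that each of the two conditions in the theorem gives $\kappa([Z,2Z])=O(Z)$, contrary to Lemma~\ref{cusp}. If $\nu$ is the outer unit normal of $\Omega$, with vertical component $\nu_z$, and $k_1,k_2$ are the principal curvatures, then the hyperbolic principal curvatures are $zk_i-\nu_z$. Under the second condition $|A|$ is therefore bounded, and we are done.

Under the first condition we localize the Gauss--Bonnet formula, following Ilmanen~\cite{ilm}. Let $g=O(Z)$ bound the genus of $\Sigma_{[Z-1,2Z+1]}$, and let $F=\Sigma_{[s,t]}$ for regular values $s<t$ of $z$ in $[Z-1,2Z+1]$. The curvature $k$ of $\partial F$ in the horizontal tori satisfies $|k|\leq|A|/|\nabla z|$, and it bounds the geodesic curvature of $\partial F$ in $F$. Each component of $\partial F$ has either length at least $\lambda_0$ or total curvature at least $2\pi$, so $\partial F$ has at most $C\int_{\partial F}(1+|k|)$ components. Since $k_1+k_2$ is bounded and $|A|^2=(k_1+k_2)^2-2k_1k_2$, we obtain
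\[
\int_F|A|^2\leq 8\pi g+C\Area(F)+C\int_{\partial F}\Big(1+\frac{|A|}{|\nabla z|}\Big).
\]
Let $\phi(z)=(1-\operatorname{dist}(z,[Z,2Z]))^+$. Take $F=\{\phi^2\geq\tau\}$ and integrate over $\tau\in(0,1)$. The coarea formula gives
\[
\int\phi^2|A|^2\leq8\pi g+CZ+C\int\phi|A|.
\]
By the Cauchy--Schwarz inequality, $\kappa([Z,2Z])\leq16\pi g+CZ=O(Z)$.
\end{proof}

\section{Proof of Lemma~\ref{cusp}.}\label{seccusp}

Let $\nu$ be the outer unit normal of $\Omega$. The sum of the principal curvatures is
\[
h=\frac{2(H+\nu_z)}{z},
\]
and each flat coordinate $\xi$ satisfies $\Delta\xi=-h\nu_\xi$ on $\Sigma$. Since $\Sigma$ is real analytic and contains no horizontal torus, $\nabla z\neq0$ almost everywhere. Hence there is a locally integrable function $a\geq0$ such that
\[
\alpha(J):=\int_{\Sigma_J}\nu_z^2=\int_Ja(z)\,dz .
\]
For a regular value $t$ of $z$, let $\mu_t$ be $|\nabla z|$ times the length measure of $\Sigma\cap\{z=t\}$, viewed as a measure on $\T$. Its mass $P(t)$ is the flux of $\nabla z$ at height $t$. Let $V(t)\in[0,|\T|]$ be the area of $\Omega\cap\{z=t\}$. The divergence theorem gives $V(t)-V(s)=-\int_{\Sigma_{[s,t]}}\nu_z$ and, for $\psi\in C^1(\T)$,
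\begin{equation}\label{transport}
\int\psi\,d\mu_t-\int\psi\,d\mu_s=-\int_{\Sigma_{[s,t]}}\nu_z\,\big(d\psi(\nu)+h\psi\big).
\end{equation}
We extend $\mu_t$, $P$ and $V$ to all heights by continuity. Then $P$ and $V$ are locally absolutely continuous, and $\psi=1$ gives $zP'=2HV'-2a$, that is,
\begin{equation}\label{flux}
\Big(P-\frac{2HV}{z}\Big)'=\frac{2HV}{z^2}-\frac{2a}{z}.
\end{equation}
As $P\geq0$ and $V$ is bounded, it follows that
\begin{equation}\label{first}
\int_2^\infty\frac{a(z)}{z}\,dz<\infty,\qquad L:=\lim_{z\to\infty}P(z)\ \text{ exists and is finite.}
\end{equation}
By the coarea formula,
\begin{equation}\label{area}
\Area(\Sigma_J)=\int_JP\,dz+\alpha(J).
\end{equation}
This proves the first item of the lemma.

Assume from now on that $\Sigma$ meets all high horizontal tori. We will use the function $E(z)=z(L-P(z))+2HV(z)$. By~\eqref{flux},
\begin{equation}\label{energy}
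E'=L-P+2a,\qquad E(z)\leq2Hz\int_z^\infty\frac{V(t)}{t^2}\,dt\leq2H|\T|.
\end{equation}

We next describe the limits of vertical translates of $\Sigma$. We use Allard's compactness theorem for integral varifolds, the monotonicity formula and the constancy theorem; see~\cite{allard,simon}. Fix $\Lambda>0$, and let $J_k=[s_k,s_k+\Lambda]$ with $s_k\to\infty$ and $\alpha(J_k)\to0$. After translation by $-s_k$, a subsequence of the surfaces $\Sigma_{J_k}$ converges to a stationary integral varifold in $\T\times(0,\Lambda)$. Its tangent planes are vertical, so it is invariant under vertical translations. By~\eqref{area}, it has mass $L$ per unit height, and no mass is lost at the two boundary tori. We call a stationary integral varifold with these properties a \emph{cylinder}. By~\eqref{transport}, the measures $\mu_{t_k}$ converge to the cross-section of the limit for any $t_k\in J_k$. By monotonicity, the supports converge locally in the Hausdorff sense. In particular, $L>0$.

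A cylinder is \emph{planar} if its cross-section is a finite union of parallel closed geodesics. If these have length $\lambda$ and total multiplicity $m$, then $m\lambda=L$. Let $\mathcal N$ be the finite set of horizontal unit vectors that are normal to a closed geodesic of length at most $\max\{L,\lambda_0\}$, and put
\[
D(J)=\min_{e\in\mathcal N}\int_{\Sigma_J}\big(1-\langle\nu,e\rangle^2\big)\geq\alpha(J).
\]
By the constancy theorem, the limit of a convergent sequence as above is planar if and only if $D(J_k)\to0$. Given $e\in\mathcal N$, we use flat coordinates $(x,y,z)$ with $\partial_x=e$. The complement of an annulus $\{x=\mathrm{const}\}$ is then identified with a subset of $\R\times(\R/\lambda\Z)\times\R$.

\begin{lemma}\label{limits}
For each $\Lambda>0$ there is $\delta_0>0$ such that the following holds whenever $J_k=[s_k,s_k+\Lambda]$, $s_k\to\infty$ and $\alpha(J_k)\to0$.
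\begin{enumerate}
\item If $\kappa(J_k)$ is bounded, then $D(J_k)\to0$, and a subsequence of the translated surfaces converges smoothly, with multiplicity, away from a finite set.
\item If $D(J_k)\leq\delta_0$ for all $k$, then $D(J_k)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The translated surfaces have constant mean curvatures tending to zero in metrics which converge smoothly to the flat one. In the first case, the small total curvature estimate of Choi and Schoen~\cite{cs}, whose proof applies to such surfaces, bounds $|A|$ locally away from finitely many points, along a subsequence. By embeddedness and the maximum principle, the support of the limit is a smooth embedded minimal surface away from these points. Being vertically invariant, it is smooth everywhere. Its cross-section thus consists of disjoint simple closed geodesics, which must be parallel.

If the second item failed for every $\delta_0$, there would be $e\in\mathcal N$ and a sequence of nonplanar cylinders on which $\int|\nabla x|^2\to0$. A subsequence converges to a planar cylinder, so its terms eventually miss an annulus $\{x=\mathrm{const}\}$. For these terms $x$ is real valued. Since their tangent planes are vertical, the first variation along $\phi(z)x\,\partial_x$ gives $\int\phi|\nabla x|^2=0$ for every test function $\phi$. Hence they are planar, a contradiction.
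\end{proof}

The next estimate is proved in Section~\ref{seckey}. It is essential that $C_1$ does not depend on $\Lambda$.

\begin{lemma}\label{key}
There is a constant $C_1=C_1(\T,H,L)$ with the following property. For each $\Lambda\geq32$ there is $\delta>0$ such that, if $J=[s_0,s_0+\Lambda]$, $s_0\geq1/\delta$ and $D(J)\leq\delta$, then
\[
\max_JP\leq L+C_1\Big(\frac{\alpha(J)}{\Lambda^2}+\frac{\Lambda^3}{s_0^2}\Big).
\]
\end{lemma}

Suppose now that the second item of Lemma~\ref{cusp} fails, so that
\begin{equation}\label{hyp}
\kappa([Z,2Z])\leq C_0Z\qquad\text{for all large }Z.
\end{equation}
Fix a power of two $\Lambda\geq\max\{32,8C_1\}$, and take $\delta\leq\delta_0$ as in Lemmas~\ref{limits} and~\ref{key}. For $Z=2^n$ large, divide $I=[Z,2Z]$ into $Z/\Lambda$ intervals of length $\Lambda$, which we call \emph{windows}. A window $J$ is \emph{flat} if $D(J)\leq\delta$. In that case
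\begin{equation}\label{flat}
P\leq L+\frac{\alpha(J)}{8\Lambda}+\frac{C}{Z^2}\qquad\text{on }J.
\end{equation}
In the rest of this section, constants do not depend on $Z$.

\begin{claim}\label{c1}
$\alpha([2,\infty))<\infty$, and $D([s,s+\Lambda])\to0$ as $s\to\infty$.
\end{claim}

\begin{proof}
By~\eqref{first}, $\alpha(I)=o(Z)$. The proportion of nonflat windows in $I$ tends to zero. Otherwise,~\eqref{hyp} and Chebyshev's inequality would give a divergent sequence of nonflat windows with $\alpha\to0$ and $\kappa$ bounded, contrary to Lemma~\ref{limits}.

In particular, some flat window $J\subset I$ has $\alpha(J)\leq2\Lambda\alpha(I)/Z$. By~\eqref{flux}, the oscillation of $P$ on $I$ is at most $C(1+\alpha(I))/Z$. Together with~\eqref{flat}, this gives
\[
P\leq L+C\,\frac{1+\alpha(I)}{Z}\qquad\text{on all of }I.
\]
By the second item of Lemma~\ref{limits}, there is $c>0$ such that every sufficiently high interval of length $\Lambda$ with $D=\delta$ has $\alpha\geq c$. If $I$ contains a nonflat window, then it contains such an interval, because $D([s,s+\Lambda])$ is continuous in $s$; hence $\alpha(I)\geq c$. So in all cases the nonflat windows contribute at most $o(1)\,\alpha(I)$ to $\int_I(P-L)$. Using~\eqref{flat} on the others, we find from~\eqref{energy} that
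\[
E(2Z)-E(Z)=2\alpha(I)-\int_I(P-L)\geq\alpha(I)-\frac CZ
\]
for large $Z=2^n$. Since $E$ is bounded above, summing over $n$ proves the first assertion.

It follows that $D([s,s+\Lambda])\neq\delta$ for all large $s$. As there are arbitrarily high flat windows, $D([s,s+\Lambda])<\delta$ for all large $s$, and Lemma~\ref{limits} gives the second assertion.
\end{proof}

\begin{claim}\label{c2}
$\limsup_{z\to\infty}E(z)\leq0$.
\end{claim}

\begin{proof}
Let $\omega=|\T|/\lambda_0$, which bounds the period of the coordinate $x$ for every $e\in\mathcal N$. Fix $b>0$ with $b^2>2\omega/H$, and put $W_s=[s-b\sqrt s,s+b\sqrt s]$. We first show that
\begin{equation}\label{thin}
s_k\to\infty\ \text{ and }\ \sqrt{s_k}\,\alpha(W_{s_k})\to0\quad\text{imply}\quad V(s_k)\to0.
\end{equation}
Suppose instead that $V(s_k)$ stays bounded away from zero. By Claim~\ref{c1}, we may assume that the translates of $\Sigma$ by $-s_k$ converge to a planar cylinder, supported on $\Gamma\times\R$. By~\eqref{area} and the Cauchy--Schwarz inequality, the integral of $|\nu_z|$ over $\Sigma_{W_{s_k}}$ tends to zero. So~\eqref{transport} shows that $\mu_{t_k}$ and $\mu_{s_k}$ have the same limit for any $t_k\in W_{s_k}$, and the translates of $\Sigma$ by $-t_k$ converge to the same cylinder. Thus $\Sigma_{W_{s_k}}$ lies within distance $o(1)$ of $\Gamma\times\R$. The lower bound on $V(s_k)$ now implies that $\Omega$ contains an annulus $\{x=x_k,\ z\in W_{s_k}\}$ parallel to $\Gamma\times\R$.

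Consider the compact annuli
\[
\Big\{x=x_k+\tau\Big(1-\frac{(z-s_k)^2}{b^2s_k}\Big),\ z\in W_{s_k}\Big\},\qquad \tau\geq0,
\]
which all have the same boundary. Since $\Sigma$ meets $\{z=s_k\}$, there is a first $\tau\in(0,\omega]$ for which the annulus touches $\Sigma$. The contact is at an interior point and from inside $\Omega$. Comparing mean curvatures there gives $h\leq2\omega/(b^2s_k)<H/s_k$. On the other hand, tangency gives $|\nu_z|\leq2\omega/(b\sqrt{s_k})$, so $h=(2H+o(1))/s_k$. This contradiction proves~\eqref{thin}.

By Fubini's theorem, the mean of $\sqrt s\,\alpha(W_s)$ over $s\in[Z,2Z]$ is at most $C\alpha([Z/2,4Z])$, which tends to zero. Since $V$ is bounded,~\eqref{thin} implies that the mean of $V$ over $[Z,2Z]$ tends to zero. The claim follows from~\eqref{energy}.
\end{proof}

\begin{claim}\label{c3}
$\alpha([Z,\infty))=O(1/Z)$.
\end{claim}

\begin{proof}
All high windows are flat by Claim~\ref{c1}. By~\eqref{energy} and~\eqref{flat}, each of them, say $J=[s,s+\Lambda]$, satisfies $E(s+\Lambda)-E(s)\geq\alpha(J)-C/s^2$. Choose such a window in $I=[Z,2Z]$ with $\alpha(J)\leq\Lambda\alpha(I)/Z$. Summing over $J$ and all later windows, and using Claim~\ref{c2} and then~\eqref{flat}, we get
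\[
\alpha([2Z,\infty))\leq-E(s)+\frac CZ\leq s\,(P(s)-L)+\frac CZ\leq\frac{\alpha(I)}{4}+\frac{C'}{Z}.
\]
Thus $\alpha_n=2^n\alpha([2^n,\infty))$ satisfies $\alpha_{n+1}\leq\alpha_n/2+2C'$ for large $n$, and it is bounded.
\end{proof}

We can now reach a contradiction. Let $\ell\geq\Lambda$ be a power of two. By Claim~\ref{c3},~\eqref{hyp} and Chebyshev's inequality, there are intervals $J_k=[s_k,s_k+\ell]$ with $s_k\to\infty$ and
\[
\alpha(J_k)\leq C_2\,\ell/s_k^2,\qquad\kappa(J_k)\leq3C_0\ell,
\]
where $C_2$ does not depend on $\ell$. By Lemma~\ref{limits}, a subsequence of the translated surfaces converges to a planar cylinder, smoothly away from a finite set $F$. Identify one component of the support with $\mathcal A=(\R/\lambda\Z)\times(0,\ell)$. Since $\Sigma$ is embedded, the sheets converging to $\mathcal A\setminus F$ are ordered by $x$. The last one is a single-valued graph $x=u_k(y,z)$ over connected domains exhausting $\mathcal A\setminus F$. The functions $u_k$ converge smoothly on compact sets to a constant, and
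\begin{equation}\label{graph}
\dv\frac{\nabla u_k}{\sqrt{1+|\nabla u_k|^2}}=\pm\frac{2(H+\nu_z)}{s_k+z},
\end{equation}
with a sign that we may take to be independent of $k$.

The bound on $\alpha(J_k)$ shows that $s_k\partial_zu_k$ is locally bounded in $L^2$. Differentiating~\eqref{graph} in $z$ and using interior elliptic estimates, we see that it is locally bounded with all its derivatives. By~\eqref{graph}, so is $s_k\partial_y^2u_k$. Also, $\partial_yu_k$ vanishes somewhere on a fixed horizontal circle that misses $F$. Hence, for suitable constants $c_k$, a subsequence of $s_k(u_k-c_k)$ converges smoothly on compact subsets of $\mathcal A\setminus F$ to a function $w$ with
\[
\Delta w=\pm2H,\qquad\int_{\mathcal A}w_z^2\leq C_2\ell .
\]
In a punctured disk about a point of $F$, the function $(w_y\mp2Hy)-iw_z$ is holomorphic in $y+iz$. Its imaginary part is square integrable, so its Laurent series has no negative powers. Thus $w$ extends smoothly to $\mathcal A$. The mean of $w_z$ over the circle of height $z$ is then an affine function of $z$ with slope $\pm2H$, and so
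\[
C_2\ell\geq\int_{\mathcal A}w_z^2\geq\frac{H^2\lambda_0\,\ell^3}{3}.
\]
This is false for large $\ell$, which proves Lemma~\ref{cusp}.\qed

\section{Proof of Lemma~\ref{key}.}\label{seckey}

In this section $C$ denotes constants depending only on $\T$, $H$ and $L$. We will choose three more such constants, $\beta$, $\theta$ and $M$, in this order. The number $\delta$ is chosen last, as small as needed in terms of these, of $\Lambda$ and of $\Sigma$. Put $r_0=\min\{1,\lambda_0\}/100$.

Take coordinates $(x,y,z)$ in which $\partial_x$ realizes the minimum defining $D(J)$. For small $\delta$, the surface $\Sigma_J$ is as close as we like to a planar cylinder normal to $\partial_x$, of total multiplicity $m=L/\lambda$. So its part with heights in $[s_0+1,s_0+\Lambda-1]$ misses an annulus $\{x=\mathrm{const}\}$, and we regard this part as a surface in $\R\times(\R/\lambda\Z)\times\R$. For the same reason,
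\begin{equation}\label{count}
\Area\big(\Sigma\cap\{(y,z)\in\mathbb D\}\big)<(m+\tfrac12)\pi r_0^2
\end{equation}
for each closed disk $\mathbb D$ of radius $r_0$ in this range of heights. By~\eqref{area}, the area of $\Sigma$ over any unit subinterval of $J$ is at most $C$. By monotonicity, $\Area(\Sigma\cap B_r(p))\leq Cr^2$ if $r\leq20r_0$ and $z(p)\in[s_0+2,s_0+\Lambda-2]$.

Define $\ve>0$ by $\ve^2=\alpha(J)/\Lambda+\Lambda^4/s_0^2$. Then
\begin{equation}\label{eps}
\int_{\Sigma_J}|\nu_z|\leq C\Lambda\ve,\qquad\sup_{\Sigma_J}|h|\leq\frac{C}{s_0}\leq\frac{C\ve}{\Lambda^2}.
\end{equation}
By~\eqref{transport}, the oscillation of $P$ on $J$ is at most $C\ve^2/\Lambda$. It therefore suffices to prove that
\begin{equation}\label{goal}
\min_JP\leq L+C\ve^2/\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 1: a two-point estimate.}
Fix $\phi\in C_c^\infty((-4,4))$ with $0\leq\phi\leq1$ and $\phi=1$ on $[-3,3]$. For $s\in J'=[s_0+5,s_0+\Lambda-5]$, put $\phi_s=\phi(z-s)$. If $f$ is Lipschitz and $\xi\in\{x,z\}$, integration by parts gives
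\begin{equation}\label{parts}
\frac{d}{ds}\int_\Sigma\phi_sf(x)\langle\nabla\xi,\nabla z\rangle=\int_\Sigma\phi_s\big(f'(x)\langle\nabla\xi,\nabla x\rangle-hf(x)\nu_\xi\big).
\end{equation}
Let $\sigma=M\ve$. Take a smooth, odd, nondecreasing function $\chi$ with $|\chi|\leq2\sigma$ and $\chi'=1$ on $[-\sigma,\sigma]$. Using tildes for quantities on the second factor, set
\[
Q(s)=\iint_{\Sigma\times\Sigma}\phi_s\wt\phi_s\,\chi(x-\wt x)\,\langle\nabla x,\nabla z\rangle\,|\nabla\wt z|^2 .
\]
Apply~\eqref{parts} in each factor and symmetrize, using that $\chi'$ is even. The result is
\begin{equation}\label{Q}
Q'(s)\geq\frac12\iint\phi_s\wt\phi_s\,\chi'(x-\wt x)\,\mathcal B-\frac{C\sigma\ve}{\Lambda^2},
\end{equation}
where
\begin{align*}
\mathcal B&=|\nabla x|^2|\nabla\wt z|^2+|\nabla\wt x|^2|\nabla z|^2-2\langle\nabla x,\nabla z\rangle\langle\nabla\wt x,\nabla\wt z\rangle\\
&=\nu_y^2+\wt\nu_y^2+(\nu_z\wt\nu_x-\nu_x\wt\nu_z)^2.
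\end{align*}
The second line follows from $|\nabla x|^2=\nu_y^2+\nu_z^2$, $|\nabla z|^2=\nu_x^2+\nu_y^2$ and $\langle\nabla x,\nabla z\rangle=-\nu_x\nu_z$.

Let $q(s)$ be the integral of $|\nu_z|$ over $\Sigma_{[s-4,s+4]}$. Then $|Q|\leq C\sigma q$ and, by~\eqref{eps}, $\int_{J'}q\leq C\Lambda\ve$. Choose points where $q\leq C\ve$ in the first and last quarters of $J'$, and integrate~\eqref{Q} between them. By Chebyshev's inequality there is $s\in J'$ such that, with $\Sigma'=\Sigma_{[s-3,s+3]}$,
\begin{equation}\label{two}
q(s)\leq C\ve,\qquad\iint_{(\Sigma'\times\Sigma')\cap\{|x-\wt x|\leq\sigma\}}\mathcal B\leq\frac{CM\ve^2}{\Lambda}.
\end{equation}
The constants $C$ here do not depend on $M$. We fix this value of $s$.

\medskip\noindent\textbf{Step 2: cutting along short curves.}
Let $T\subset\R$ be a bounded interval. Use~\eqref{parts} with $\xi=x$, $f'=\mathbf 1_T$ and $0\leq f\leq|T|$. Its left side is at most $C|T|q(s)$ in absolute value, so
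\[
\int_{\Sigma'\cap\{x\in T\}}|\nabla x|^2\leq C\ve|T|,\qquad\text{and hence}\qquad\int_{\Sigma'\cap\{x\in T\}}|\nabla x|\leq C\sqrt{\ve|T|}.
\]
By the coarea formula, every interval of length $\sigma/2$ contains a regular value of $x$ whose level set in $\Sigma'$ has length at most $CM^{-1/2}$.

Choose at most $C/\beta$ real numbers $t_j$ such that $\Sigma'\cap\{x\in T\}$ has area less than $\beta$ for each component $T$ of $\R\setminus\{t_j\}$. For each $j$, choose regular values as above in $(t_j-\sigma/2,t_j)$ and in $(t_j,t_j+\sigma/2)$. The union $\gamma\subset\Sigma'$ of their level sets satisfies
\begin{equation}\label{short}
\Length(\gamma)\leq C\beta^{-1}M^{-1/2}.
\end{equation}
These regular values divide $\R$ into open intervals $T$, and we call the sets $\Sigma'\cap\{x\in T\}$ \emph{pieces}. A piece is \emph{heavy} if its area is at least $\beta$. In that case $T$ contains some $t_j$, so $|T|\leq\sigma$. Let $U$ be the union of the heavy pieces, and let $X=U\cap\{|\nabla x|>\theta\}$, where $0<\theta<1$.

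Since $D(J)\leq\delta$, for small $\delta$ the points of a heavy piece at which $|\nabla x|\leq\theta/4$ have area at least $\beta/2$. We always have $\mathcal B\geq\nu_y^2$. If $|\nabla x|>\theta$ and $|\nabla\wt x|\leq\theta/4$, then also $\mathcal B\geq\theta^2/4$. Indeed, either $|\nu_y|\geq\theta/2$, or else $|\nu_z|\geq\sqrt3\,\theta/2$ and $|\nu_z\wt\nu_x-\nu_x\wt\nu_z|\geq\theta/2$. Restricting the integral in~\eqref{two} to pairs of points in the same heavy piece, we obtain
\begin{equation}\label{heavy}
\int_U\nu_y^2+\Area(X)\leq\frac{CM}{\beta\theta^2}\,\frac{\ve^2}{\Lambda}.
\end{equation}

\medskip\noindent\textbf{Step 3: many slices meet only heavy pieces.}
Let $S$ be the set of $t\in[s-1,s+1]$ such that
\[
\Length\big(\gamma\cap\{|z-t|\leq r\}\big)\leq\theta r\qquad\text{for all }r>0.
\]
By~\eqref{short} and the weak maximal inequality on the line, $S$ has measure $|S|\geq1$ once $M$ is large in terms of $\beta$ and $\theta$. This is our choice of $M$. We claim that $\Sigma_S\subset U$.

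Let $p\in\Sigma_S$. Since $\theta<1$, the point $p$ is not on $\gamma$. Let $v(r)$ be the area in $B_r(p)$ of the piece containing $p$. The isoperimetric inequality of Michael and Simon~\cite{ms} gives a universal $c\in(0,1)$ such that, for almost every $r\leq r_0$,
\[
8c\sqrt{v}\leq v'+\theta r+v\sup_{\Sigma_J}|h|.
\]
For small $\delta$ the last term is at most $4c\sqrt v$. We require that $\theta\leq2c^2$. Then $(\sqrt v)'\geq c$ almost everywhere on the set where $\sqrt v\geq cr$. Since $v$ is nondecreasing and $v(r)/r^2\to\pi$ as $r\to0$, it follows that $v(r_0)\geq c^2r_0^2$. We set $\beta=c^2r_0^2$. The piece containing $p$ is then heavy, as claimed.

\medskip\noindent\textbf{Step 4: counting sheets.}
Let $G$ be the set of $p\in\Sigma_S$ such that $\Area(X\cap B_r(p))\leq\theta r^2$ for all $r\leq4r_0$. By Vitali's covering lemma and the upper area bound,
\begin{equation}\label{vitali}
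\Area(\Sigma_S\setminus G)\leq C\theta^{-1}\Area(X).
\end{equation}
We claim that, if $\theta$ is small enough in terms of $\T$, $H$ and $L$, then each line parallel to the $x$-axis contains at most $m$ points of $G$. The argument is a variant of the sheet counting in Allard's proof of integrality~\cite{allard}.

Suppose that $p_0,\dots,p_m\in G$ are distinct points on such a line. Let $\mathbb D_r$ be the closed disk of radius $r$ about their common projection to the $(y,z)$ variables, and put
\[
Y_r=\Big\{\min_j|x-x(p_j)|\leq r,\ (y,z)\in\mathbb D_r\Big\},\qquad\Theta(r)=\frac{\Area(U\cap Y_r)}{\pi r^2}.
\]
Then $\liminf_{r\to0}\Theta(r)\geq m+1$, while $\Theta(r_0)<m+\frac12$ by~\eqref{count}. So there is $r\leq r_0/2$ with
\begin{equation}\label{drop}
\Theta(r)\geq m+\tfrac12>\Theta(2r).
\end{equation}
Rescale so that $r=1$. We may assume that $\delta$ is so small that $|h|\leq\theta$ on $\Sigma_J$. In each ball $B_4(p_j)$, the integral varifold defined by $U$ then has mass at most $C$. Its first variation there has total mass at most $C\theta$, because $z(p_j)\in S$, and $\int|\nabla x|^2\leq C\theta$, because $p_j\in G$. These balls cover $Y_{5/2}$.

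Suppose that such configurations exist for a sequence $\theta\to0$. We may take $m\leq L/\lambda_0$ to be fixed. Passing to a subsequence, divide the points $p_j$ into groups, so that distances stay bounded within a group and diverge between groups. Around each group, $U$ subconverges in the interior of $Y_{5/2}$ to a stationary integral varifold on which $\nabla x=0$. By the constancy theorem, this limit is a sum of disks $\{x=\mathrm{const}\}$ with integer multiplicities. By the first inequality in~\eqref{drop}, the disks meeting the limits of $Y_1$ have total multiplicity, over all groups, at least $m+\frac12$, and hence at least $m+1$. This gives $\liminf\Theta(2)\geq m+1$, contrary to the second inequality. The claim is proved, and we fix $\theta$ accordingly.

\medskip
Finally, $|\nu_x|$ is the Jacobian of the projection to the $(y,z)$ variables, so Step~4 gives $\int_G|\nu_x|\leq m\lambda|S|=L|S|$. By Step~3,~\eqref{heavy} and~\eqref{vitali},
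\[
\int_SP\,dz=\int_{\Sigma_S}(\nu_x^2+\nu_y^2)\leq\int_G|\nu_x|+\Area(\Sigma_S\setminus G)+\int_U\nu_y^2\leq L|S|+\frac{CM}{\beta\theta^3}\,\frac{\ve^2}{\Lambda}.
\]
Since $|S|\geq1$, and since $\beta$, $\theta$ and $M$ do not depend on $\Lambda$, this proves~\eqref{goal} and Lemma~\ref{key}.\qed

\end{document}
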